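# The largest binary equidistant subspace codes that are not sunflowers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etzion and Raviv constructed $(q^{k+1}-1)/(q-1)$ subspaces of dimension $k$ over $\mathbb F_q$ that pairwise meet in dimension one and do not form a sunflower. For $q=2$ we construct $4^{k-1}+2^{k-1}$ such subspaces in $\mathbb F_2^{3k-3}$. This doubles the exponent of the known lower bound. We then prove that the construction is asymptotically optimal, including the leading constant, among codes in all ambient dimensions. Our upper bound improves the known sunflower bounds for every fixed $q$ and all large $k$.

## 1. Introduction

All dimensions are vector space dimensions, and a *point* is a 1-dimensional subspace. Put
$$[k]_q=\frac{q^k-1}{q-1}.$$
A *$t$-intersecting code* is a set of $k$-dimensional subspaces of $\mathbb F_q^n$, called codewords, any two of which meet in dimension exactly $t$. It is a *sunflower* if all these intersections coincide. Sunflowers can be arbitrarily large as $n$ grows, but other codes cannot. Let $f_q(k)$ be the largest size of a 1-intersecting code of $k$-spaces over $\mathbb F_q$ that is not a sunflower, with $n$ unrestricted.

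### Previous results

Using the Plücker embedding, Etzion and Raviv [12] proved that
$$f_q(k)\ge [k+1]_q,$$
with a code in dimension $\binom{k+1}{2}$. They recorded a conjecture, attributed to Deza, that every $t$-intersecting code with more than $[k+1]_q$ codewords is a sunflower. By computer search they found one exception, with 16 codewords rather than 15, for $(q,k,t)=(2,3,1)$.

The case $k=3$ was studied by Beutelspacher, Eisfeld and Müller [4], and Bartoli and Pavese [1] classified the largest 1-intersecting codes of 3-spaces in $\mathbb F_2^6$. We claim no new record for $k=3$. For $k\ge4$ we know of no earlier lower bound on $f_q(k)$ exceeding $[k+1]_q$.

In the other direction, Deza's theorem on set systems (see [9, 10, 12]) gives the *sunflower bound*
$$f_q(k)\le [k]_q^2-[k]_q+1.$$
Bartoli, Riet, Storme and Vandendriessche [2] improved it to $f_q(k)<[k]_q^2-[k]_q-q^{k-1}$ for $k\ge5$. Blokhuis, De Boeck and D'haeseleer [5] proved $f_q(k)\le F_q\,[k]_q^2$ for $k\ge4$ and $q\ge7$. Here $F_q$ is an explicit constant of order $q^{-1/6}$; for example, $F_{16}\approx0.977$.

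For $q=2$ the known general bounds were therefore
$$2^{k+1}-1\le f_2(k)\le(1-o(1))\,4^k .$$

### New results

**Theorem 1.** *For every $k\ge3$ there is a 1-intersecting code of $k$-spaces in $\mathbb F_2^{3k-3}$ that is not a sunflower and has $4^{k-1}+2^{k-1}$ codewords.*

For every $k\ge4$ this improves both the size and the ambient dimension of the binary Plücker code.

| $k$ | size in [12] | dimension in [12] | new size | new dimension |
|---|---|---|---|---|
| 4 | 31 | 10 | 72 | 9 |
| 5 | 63 | 15 | 272 | 12 |
| 6 | 127 | 21 | 1056 | 15 |
| 10 | 2047 | 55 | 262656 | 27 |

**Theorem 2.** *For every prime power $q$ there is a $k_0(q)$ such that, for all $k\ge k_0(q)$,*
$$f_q(k)<\left(\frac1q+2k^{-1/15}\right)^2[k]_q^2 .$$

Thus, for large $k$, the leading constant $1$ or $F_q$ in the earlier bounds is replaced by $q^{-2}$. Together, the two theorems solve the binary problem asymptotically.

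**Corollary 3.** $f_2(k)=\bigl(1+O(k^{-1/15})\bigr)\,4^{k-1}$ *as $k\to\infty$.*

Section 2 proves Theorem 1 and derives two consequences. Deza's conjecture fails over $\mathbb F_2$ for all $t\ge1$ and $k\ge2t+1$, and there is an infinite family of optimal constant rank matrix spaces. Sections 3 and 4 prove Theorem 2.

For $q\ge3$ we do not improve the lower bound $[k+1]_q$. However, Section 5 shows that for every $q$ this size is already attained in dimension $2k+2$.

## 2. The construction

**Proof of Theorem 1.** Put $r=k-1$, $Q=2^r$ and $\mathbb K=\mathbb F_Q$. Write $\overline w$ for the image of $w\in\mathbb K$ in the additive quotient $\mathbb K/\mathbb F_2$. The $\mathbb F_2$-space
$$W=\mathbb F_2\oplus\mathbb K\oplus\mathbb K\oplus(\mathbb K/\mathbb F_2)$$
has dimension $3r=3k-3$. Define the injective map
$$\phi:\mathbb K^2\to W,\qquad \phi(x,y)=(1,\,x,\,y,\,\overline{xy}).$$
For each of the $Q^2+Q$ lines $\ell$ of the affine plane $\mathbb K^2$, let $V_\ell$ be the $\mathbb F_2$-span of $\phi(\ell)$.

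Fix one direction vector $(u,v)\ne(0,0)$ for each parallel class. A line of this class has the form
$$\ell=\{(x_0+zu,\ y_0+zv):z\in\mathbb K\}.$$
Its equation is $vx+uy=c$, where $c=vx_0+uy_0$. We have
$$\phi(x_0+zu,\ y_0+zv)=\phi(x_0,y_0)+\lambda_\ell(z),
\qquad
\lambda_\ell(z)=\bigl(0,\ zu,\ zv,\ \overline{cz+uvz^2}\bigr).$$
The map $\lambda_\ell$ is injective. It is also $\mathbb F_2$-linear, because squaring is additive. Hence
$$V_\ell=\phi(\ell)\ \sqcup\ \lambda_\ell(\mathbb K),$$
where the two parts consist of the vectors with first coordinate $1$ and $0$, respectively. In particular, $\dim V_\ell=r+1=k$.

Let $\ell\ne\ell'$ be two lines.

*Suppose they are not parallel.* Then $\phi(\ell)\cap\phi(\ell')$ consists of exactly one vector. An equality $\lambda_\ell(z)=\lambda_{\ell'}(z')$ gives $z(u,v)=z'(u',v')$, which forces $z=z'=0$.

*Suppose they are parallel,* with equations $vx+uy=c$ and $vx+uy=c'$, where $c\ne c'$. Then $\phi(\ell)\cap\phi(\ell')$ is empty. The equality $\lambda_\ell(z)=\lambda_{\ell'}(z')$ holds exactly when $z=z'$ and $(c+c')z\in\mathbb F_2$. The only nonzero solution is $z=(c+c')^{-1}$.

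In both cases $V_\ell\cap V_{\ell'}$ contains exactly one nonzero vector. So the spaces $V_\ell$ are distinct and form a 1-intersecting code of size $Q^2+Q$. Every $\phi(x,y)$ spans the intersection of some two codewords, so the code is not a sunflower. ∎

The next corollary answers Problem 2 of [12] in the negative.

**Corollary 4.** *Let $t\ge1$ and $k\ge2t+1$. There is a binary $t$-intersecting code of $k$-spaces that is not a sunflower and has $4^{k-t}+2^{k-t}>[k+1]_2$ codewords.*

**Proof.** Take the code of $(k-t+1)$-spaces from Theorem 1. Replace each codeword $V\le W$ by $V\oplus\mathbb F_2^{t-1}\le W\oplus\mathbb F_2^{t-1}$. The inequality holds because $2(k-t)\ge k+1$. ∎

A linear space of matrices has *constant rank $r$* if all its nonzero members have rank $r$. Dumas, Gow, McGuire and Sheekey [11, Theorem 6] proved that such a space of $m\times n$ matrices over a finite field has dimension at most $m+n-r$. Gow [13] reported in 2015 that he knew of only four examples of dimension greater than $\max(m,n)$, all with $m,n\le5$; see [3, 6, 11]. Our construction gives infinitely many.

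**Corollary 5.** *For every $r\ge2$ there is a $2r$-dimensional space of binary $(r+1)\times(2r-1)$ matrices of constant rank $r$. It attains the bound $m+n-r$.*

**Proof.** For $(a,b)\in\mathbb K^2$ consider the $\mathbb F_2$-linear map
$$\mathbb F_2\oplus\mathbb K\to\mathbb K\oplus(\mathbb K/\mathbb F_2),
\qquad (s,z)\mapsto\bigl(sa+bz,\ \overline{az+bz^2}\bigr).$$
It depends linearly on $(a,b)$, and its graph is $V_\ell$ for the line $y=a+bx$. If $(a,b)\ne(0,0)$, this graph meets the graph of the zero map in dimension one. So the kernel has dimension one and the rank is $r$. ∎

## 3. Two lemmas

In Sections 3 and 4, $q=p^e$ is fixed, with $p$ prime. The constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $q$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$.

The first lemma shows that a code in dimension $2k+O(1)$ has only $o(q^{2k})$ codewords. The proof is a $p$-adic rank argument. It is in the spirit of work on invariant factors of incidence matrices [7], but uses no result from there.

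**Lemma 6.** *Let $k\ge2$ and $n\ge2k-1$. Every 1-intersecting code $\mathcal C$ of $k$-spaces in $\mathbb F_q^n$ satisfies*
$$|\mathcal C|\ll (n-2k+3)\,\frac{q^n}{\sqrt n}.$$

**Proof.** Put $N=en$ and $A=\{0,\dots,p-1\}^N$. For an exponent vector $a$, write $|a|=\sum_i a_i$ and $\|a\|=|a|/(p-1)$. Let
$$A_0=\{a\in A:\ e(k-1)\le\|a\|\le e(n-k+1)\}.$$
We shall prove that $|\mathcal C|\le|A_0|+1$.

Let $G$ be the additive group of $\mathbb F_q^n$, written multiplicatively, with independent generators $g_1,\dots,g_N$ of order $p$. In the group ring $\mathbb Z[G]$ put $y_i=g_i-1$. The monomials $y^a=\prod_i y_i^{a_i}$ with $a\in A$ form a $\mathbb Z$-basis, and
$$y_i^p=-\sum_{j=1}^{p-1}\binom pj y_i^j. \tag{1}$$

*A filtration.* Give $p^sy^a$ the weight $(p-1)s+|a|$, for any $s\ge0$ and $a\in\mathbb Z_{\ge0}^N$. Let $I_w$ be the additive span of such elements of weight at least $w$. Clearly $I_wI_{w'}\subseteq I_{w+w'}$.

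Relation (1) replaces $y_i^p$ by an integer combination of terms $py_i^j$, each of smaller degree and of weight at least $p$. Hence $I_w$ is already spanned by the elements $p^sy^a$ of weight at least $w$ with $a\in A$.

For every $g\in G$ we have $g-1\in I_1$, and so
$$1+g+\dots+g^{p-1}=\sum_{j=0}^{p-1}\binom p{j+1}(g-1)^j\in I_{p-1}.$$
For $V\in\mathcal C$, the element $\sigma_V=\sum_{g\in V}g$ is a product of $ek$ such sums. Thus $\sigma_V\in I_{ek(p-1)}$. Write $\sigma_V=\sum_{a\in A}c_a(V)y^a$ and let $v_p$ be the $p$-adic valuation. Then
$$v_p(c_a(V))\ge ek-\|a\|. \tag{2}$$

*Intersection sizes.* Let $\tau:\mathbb Z[G]\to\mathbb Z$ take the coefficient of the identity with respect to the basis $G$. Then $\tau(\sigma_V\sigma_U)=|V\cap U|$.

Let $a,b\in A$, and suppose that $a_i+b_i\ge p$ for exactly $u$ indices $i$. By (1), $y^{a+b}\in p^u\mathbb Z[G]$. Also $|a|+|b|\le(N+u)(p-1)$. Therefore
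$$v_p(\tau(y^{a+b}))\ge\|a\|+\|b\|-N.$$
Expanding $\sigma_U$ and applying (2) to its coefficients, we obtain
$$v_p(\tau(y^a\sigma_U))\ge ek+\|a\|-N. \tag{3}$$

If $a\in A\setminus A_0$, then the right side of (2) or of (3) exceeds $e$. Consequently, for all $U,V\in\mathcal C$, equal or not,
$$|V\cap U|\equiv\sum_{a\in A_0}c_a(V)\,\tau(y^a\sigma_U)\pmod{p^{e+1}}. \tag{4}$$

Suppose that $|\mathcal C|>|A_0|+1$. Then there are integers $z_V$, with greatest common divisor $1$, such that
$$\sum_Vz_V=0\qquad\text{and}\qquad\sum_Vz_Vc_a(V)=0\quad(a\in A_0).$$
For every $U\in\mathcal C$, (4) gives
$$0\equiv\sum_Vz_V|V\cap U|=(q^k-q)z_U\pmod{p^{e+1}}.$$
Since $v_p(q^k-q)=e$, every $z_U$ is divisible by $p$. This is a contradiction.

*The size of $A_0$.* On $A_0$, the sum $|a|$ takes at most $e(p-1)(n-2k+2)+1$ values. Each value is taken by at most
$$\int_{-1/2}^{1/2}\Bigl|\sum_{j=0}^{p-1}\exp(2\pi\mathrm i j\theta)\Bigr|^Nd\theta\ll\frac{p^N}{\sqrt N}$$
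vectors $a\in A$. The estimate holds because the inner sum has modulus at most $p\exp(-\kappa\theta^2)$ on this interval, for some $\kappa=\kappa(p)>0$. ∎

The second lemma is a Fourier count of the kind used by Meshulam [14]. It is one source of the threshold $1/q$ in Theorem 2.

**Lemma 7.** *Let $V$ be a $k$-dimensional space over $\mathbb F_q$. Let $B\subseteq V\setminus\{0\}$ be closed under multiplication by nonzero scalars, with $|B|=\alpha q^k$. Then the number of pairs $(x,y)\in B^2$ with $x+y\in B$ is at least*
$$\frac{\alpha^2(q\alpha-1)}{q-1}\,q^{2k}.$$

**Proof.** For $\xi\in V^*$ put $\beta(\xi)=q^{-k}\sum_{x\in B}\psi(\xi(x))$. Each of the $|B|/(q-1)$ scalar classes in $B$ contributes $q-1$ or $-1$ to the sum. So $\beta(\xi)$ is real and at least $-\alpha/(q-1)$. Also $\beta(0)=\alpha$, and Parseval's identity gives $\sum_\xi\beta(\xi)^2=\alpha$.

Since $B=-B$, the number of pairs is
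$$q^{2k}\sum_\xi\beta(\xi)^3\ \ge\ q^{2k}\Bigl(\alpha^3-\frac{\alpha}{q-1}(\alpha-\alpha^2)\Bigr)=\frac{\alpha^2(q\alpha-1)}{q-1}\,q^{2k}.\qquad∎$$

## 4. Proof of Theorem 2

We show that a code violating the theorem has many codewords inside one subspace of dimension $2k+O(\log k)$, and then apply Lemma 6. The division of points by degree follows [9] and [5]. Lines containing many points of high degree are also used in [5].

Put
$$L=[k]_q,\qquad \varepsilon=k^{-1/15},\qquad \gamma=\frac1q+\varepsilon,\qquad \eta=\frac{\varepsilon}{3q^3}.$$
Throughout, $k$ is sufficiently large in terms of $q$; in particular $\gamma\le1$. Note that $q^{k-1}\le L\le q^k$. Suppose, for a contradiction, that $\mathcal C$ is a 1-intersecting code of $k$-spaces in a space $E$, that $\mathcal C$ is not a sunflower, and that
$$|\mathcal C|\ge(\gamma+\varepsilon)^2L^2 .$$

We use the following observation.

> $(\ast)$ If a codeword $V$ does not contain a point $P$, then the codewords through $P$ meet $V$ in pairwise distinct points.

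This holds because two codewords through $P$ have no other common point.

As $\mathcal C$ is not a sunflower, every point is missed by some codeword. By $(\ast)$, every point therefore lies in at most $L$ codewords. Counting the codewords through the points of one codeword gives $|\mathcal C|\le L^2$.

Call a point *heavy* if it lies in at least $\eta L$ codewords of $\mathcal C$, and *light* otherwise. The set $\Omega$ of heavy points satisfies
$$|\Omega|\le\frac{|\mathcal C|L}{\eta L}\ll\varepsilon^{-1}q^{2k}. \tag{5}$$
Call a codeword *rich* if it contains more than $\gamma L$ heavy points, and *poor* otherwise.

### Step 1. Many codewords are rich

Let $D$ be the number of poor codewords. We claim that
$$D\le(\gamma^2+\varepsilon/q)L^2. \tag{6}$$
We may assume $D>L^2/q^2$, since otherwise (6) is clear. Then $D-L\ge L^2/(2q^2)$.

Let $P$ be any point, and let $s\le L$ be the number of poor codewords through it. There are $s(D-s)$ pairs $(U,V)$ of poor codewords with $P\subseteq U$ and $P\not\subseteq V$. For fixed $V$, by $(\ast)$, at most $\gamma L$ of these pairs have $U\cap V$ heavy. For fixed $U$, at most $L\cdot\eta L$ of them have $U\cap V$ light. Hence
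$$s(D-s)\le(D-s)\gamma L+s\eta L^2,$$
and so
$$s\le\gamma L+\frac{\eta L^3}{D-L}\le(\gamma+2q^2\eta)L .$$

Now count the poor codewords through the heavy points and the light points of one fixed poor codeword. This gives
$$D\le\gamma L\cdot(\gamma+2q^2\eta)L+L\cdot\eta L\le(\gamma^2+3q^2\eta)L^2,$$
which is (6).

Since $|\mathcal C|\ge(\gamma^2+2\varepsilon/q)L^2$, the number $m$ of rich codewords satisfies
$$m\ge\varepsilon L^2/q\gg\varepsilon q^{2k}. \tag{7}$$

### Step 2. A hyperplane contains very few or almost all rich codewords

Put
$$T=\frac{2|\Omega|}{\varepsilon^2L}\ll\varepsilon^{-3}q^k. \tag{8}$$
By (7), $m>4T$. For $\xi\in E^*$, let $a(\xi)$ be the number of rich codewords contained in $\ker\xi$, and let $b(\xi)=m-a(\xi)$. We claim that
$$\min\{a(\xi),b(\xi)\}\le T. \tag{9}$$

Write $a=a(\xi)$ and $b=b(\xi)$, and assume both are positive. On the set of points of $E$, define
$$\Phi=\frac1b\sum_{\substack{V\text{ rich}\\V\not\subseteq\ker\xi}}\mathbf 1_V\ -\ \frac1a\sum_{\substack{V\text{ rich}\\V\subseteq\ker\xi}}\mathbf 1_V .$$
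The inner product of $\mathbf 1_U$ and $\mathbf 1_V$ is $L$ if $U=V$, and $1$ otherwise. The coefficients in $\Phi$ sum to zero, so
$$\sum_P\Phi(P)^2=(L-1)\Bigl(\frac1a+\frac1b\Bigr)\le\frac{2L}{\min\{a,b\}}.$$

A codeword not contained in $\ker\xi$ has $[k-1]_q<L/q$ points in $\ker\xi$. If it is rich, it therefore has at least $\varepsilon L$ heavy points outside $\ker\xi$. So the sum of $\Phi$ over the heavy points outside $\ker\xi$ is at least $\varepsilon L$. By Cauchy–Schwarz,
$$\varepsilon^2L^2\le|\Omega|\cdot\frac{2L}{\min\{a,b\}},$$
which proves (9).

Let $Z=\{\xi\in E^*:b(\xi)\le T\}$. This set contains $0$ and is closed under scalar multiplication. If $\xi,\xi'\in Z$, then $b(\xi+\xi')\le2T$. Hence $a(\xi+\xi')>T$, and (9) gives $\xi+\xi'\in Z$. So $Z$ is a subspace. Define
$$H=\bigcap_{\xi\in Z}\ker\xi .$$

If a rich codeword $V$ is not contained in $H$, the members of $Z$ that vanish on $V$ form a proper subspace of $Z$. So $V$ is counted by $b(\xi)$ for at least half of all $\xi\in Z$. Averaging over $Z$ shows that there are at most $2T$ such codewords.

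Let $\mathcal R$ be the set of rich codewords contained in $H$. Then
$$|\mathcal R|\ge m-2T\ge m/2\gg\varepsilon q^{2k}. \tag{10}$$
Any extension to $E$ of a nonzero functional on $H$ lies outside $Z$. By (9), it follows that
$$\text{each nonzero }\xi\in H^*\text{ vanishes on at most }T\text{ members of }\mathcal R. \tag{11}$$

### Step 3. The space $H$ is small

Let $S$ be the set of vectors of $H$ that span heavy points. By (5),
$$|S|\ll\varepsilon^{-1}q^{2k}. \tag{12}$$
We estimate in two ways the number
$$X=\#\{(V,x,y)\in\mathcal R\times S\times S:\ x+y\in V\}.$$

*Upper bound.* For $\xi\in H^*$ put $\widehat S(\xi)=\sum_{x\in S}\psi(\xi(x))$. This is real because $S=-S$, and $\sum_\xi\widehat S(\xi)^2=|H||S|$. For $V\in\mathcal R$ and $v\in H$, the expression
$$\frac{q^k}{|H|}\sum_{\xi\in H^*,\ \xi|_V=0}\psi(\xi(v))$$
equals $1$ if $v\in V$ and $0$ otherwise. Put $v=x+y$ and sum over $V,x,y$. Separating $\xi=0$ and using (11), we get
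$$X=\frac{q^k}{|H|}\sum_{V\in\mathcal R}\ \sum_{\xi|_V=0}\widehat S(\xi)^2\le q^k\left(\frac{|\mathcal R||S|^2}{|H|}+T|S|\right). \tag{13}$$

*Lower bound.* For $V\in\mathcal R$, the set $S\cap V$ has density at least $\gamma(1-q^{-k})\ge1/q+\varepsilon/2$ in $V$. By Lemma 7, at least $\varepsilon q^{2k}/(2q^2)$ pairs $(x,y)$ satisfy $x,y,x+y\in S\cap V$. At most $q^{k+1}$ of these pairs are linearly dependent. So at least $\varepsilon q^{2k}/(4q^2)$ are linearly independent.

For $v\in S$, let $d(v)$ be the number of members of $\mathcal R$ containing $v$. Let $\rho(v)$ be the number of linearly independent pairs $(x,y)\in S^2$ such that $x+y=v$ and $x,y$ lie in a common member of $\mathcal R$. An independent pair lies in at most one codeword, so
$$\sum_{v\in S}\rho(v)\gg|\mathcal R|\,\varepsilon q^{2k}.$$
A pair counted by $\rho(v)$ is determined by $x$, and $x$ lies in one of the $d(v)$ members of $\mathcal R$ through $v$. Thus $\rho(v)\le q^kd(v)$. By Cauchy–Schwarz,
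$$X\ge\sum_{v\in S}d(v)\rho(v)\ge q^{-k}\sum_{v\in S}\rho(v)^2\gg\frac{|\mathcal R|^2\varepsilon^2q^{3k}}{|S|}. \tag{14}$$

*Comparison.* Combine (13) and (14), and multiply by $|S|/(q^k|\mathcal R|^2)$. Using (8), (10) and (12), we obtain
$$\varepsilon^2q^{2k}\ll\frac{|S|^3}{|\mathcal R||H|}+\frac{T|S|^2}{|\mathcal R|^2}\ll\frac{\varepsilon^{-4}q^{4k}}{|H|}+\varepsilon^{-7}q^k .$$
The last term is $o(\varepsilon^2q^{2k})$ as $k\to\infty$. Therefore
$$|H|\ll\varepsilon^{-6}q^{2k}. \tag{15}$$

### Step 4. The contradiction

Let $n=\dim H$. Since $H$ contains two codewords, $n\ge2k-1$. By (15), $n-2k+3\ll\log k$. Apply Lemma 6 to the code $\mathcal R$ in $H$. With (10) and (15), this gives
$$\varepsilon q^{2k}\ll|\mathcal R|\ll\frac{\log k}{\sqrt k}\,\varepsilon^{-6}q^{2k}.$$
Since $\varepsilon^7=k^{-7/15}$, we conclude that $k^{1/30}\ll\log k$. This is false for large $k$, and Theorem 2 follows. ∎

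For $q=2$ and large $k$, Theorems 1 and 2 give
$$4^{k-1}+2^{k-1}\le f_2(k)<\bigl(1+4k^{-1/15}\bigr)^2\,4^{k-1}.$$
This proves Corollary 3.

## 5. A smaller ambient space over every field

Problem 7 of [12] asks for 1-intersecting codes of size $[k+1]_q$ in dimension less than $\binom{k+1}2$. The following projection of the Plücker code supplies them for all $q$ and all $k\ge5$. The alternating maps it uses are of the type studied by Delsarte and Goethals [8].

**Proposition 8.** *For every $q$ and every $k\ge2$, there is a 1-intersecting code of $k$-spaces in $\mathbb F_q^{2k+2}$ that is not a sunflower and has $[k+1]_q$ codewords.*

**Proof.** Let $\mathbb L=\mathbb F_{q^{k+1}}$. Define an alternating $\mathbb F_q$-bilinear map $\omega:\mathbb L\times\mathbb L\to\mathbb L^2$ by
$$\omega(x,y)=(\omega_1,\omega_2)=\bigl(xy^q-x^qy,\ \ xy^{q^2}-x^{q^2}y\bigr).$$
If $x,y$ are linearly independent over $\mathbb F_q$, then $\omega_1\ne0$. In that case the Moore determinant
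$$\det\begin{pmatrix}z&z^q&z^{q^2}\\x&x^q&x^{q^2}\\y&y^q&y^{q^2}\end{pmatrix}=\omega_1z^{q^2}-\omega_2z^q+\omega_1^qz$$
has degree $q^2$ in $z$, and its roots are exactly the elements of $\langle x,y\rangle$. So the point spanned by $\omega(x,y)$ determines the 2-space $\langle x,y\rangle$.

For each of the $[k+1]_q$ points $\langle x\rangle$ of $\mathbb L$, put $V_x=\omega(x,\mathbb L)$. The kernel of $\omega(x,\cdot)$ is $\langle x\rangle$, so $\dim V_x=k$.

Let $x,x'$ be independent. The nonzero vector $\omega(x,x')=\omega(x',-x)$ lies in $V_x\cap V_{x'}$. Conversely, if $\omega(x,y)=\omega(x',y')\ne0$, then $\langle x,y\rangle=\langle x',y'\rangle=\langle x,x'\rangle$. So $\omega(x,y)$ is a scalar multiple of $\omega(x,x')$. Hence $V_x\cap V_{x'}=\langle\omega(x,x')\rangle$.

Different 2-spaces $\langle x,x'\rangle$ give different intersection points, so the code is not a sunflower. ∎

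## 6. Open questions

1. Is $f_2(k)=4^{k-1}+2^{k-1}$ for all large $k$?
2. What is the growth rate of $f_q(k)$ for fixed $q\ge3$? The construction in Section 2 uses the $\mathbb F_2$-linearity of squaring. For $q\ge3$ we know only that $[k+1]_q\le f_q(k)\le(1+o(1))\,[k-1]_q^2$.
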